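# Decimation flows into the clustered phase of locked problems of large arity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higuchi and Mézard found numerically that three locked occupation problems can be solved inside their clustered phase, because decimation drives them to linear systems over GF(2). Their method does little for exact cover and the other $r$-in-$k$ problems. We introduce a second target for the flow, the perfect matching problem, and a way of steering towards either target that can be analysed rigorously. For all large $k$ and every $r$, the algorithm solves $r$-in-$k$ in polynomial time up to mean degree $\ln k+\ln\ln k-o(1)$. It therefore applies to every locked occupation problem of large arity, and for $k/2$-in-$k$ it passes the clustering threshold by $\ln2-o(1)$. When the allowed sums include $t\ge2$ consecutive values of the same parity, it reaches $\ln k+(2t-2)\ln\ln k-O(1)$.

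## I. Introduction

Statistical physics has given a detailed picture of the solutions of random constraint satisfaction problems. How this picture limits algorithms is less clear. The locked occupation problems (LOPs) were introduced by Zdeborová and Mézard [1,2] as a sharp test of this question. When the mean degree $\overline\ell$ exceeds a clustering threshold $\ell_d$, their typical solutions are isolated points. Decimation, reinforcement and local search all failed there, and $\ell_d$ was proposed as the onset of hardness, parity checks excepted.

Higuchi and Mézard [3] found further exceptions. They viewed decimation as a flow in the space of problems, and stopped it when all remaining constraints had become linear. In their experiments this solves 1-or-3-in-5 up to $\overline\ell\simeq4.0$, against $\ell_d=3.07$. It also helps for 1-or-3-in-6 and 2-or-4-in-6. For the ten other problems they tried, including every $r$-in-$k$ problem, the gain was small. To our knowledge, no efficient algorithm for $r$-in-$k$ has been reported beyond $\ell_d$, even empirically.

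In this paper we remove the need for a linear structure. If only variables of degree two remain, they are the edges of a graph on the constraints, and an exact occupation problem becomes a matching problem. Instead of waiting for the flow to hit a tractable subspace, we select a tractable subproblem in advance. We then decimate so that all the remaining error falls where this subproblem can absorb it. For large $k$ we prove two results.

* A flow towards matchings solves every LOP up to $\overline\ell=\ln k+\ln\ln k-o(1)$. For $k/2$-in-$k$, the clustering threshold is only $\ln k+\ln\ln k-\ln2+o(1)$.
* A flow towards linear systems solves every LOP that allows $r,r+2,\dots,r+2t-2$ up to $\overline\ell=\ln k+(2t-2)\ln\ln k-O(1)$. This exceeds $\ell_d$ by an amount that diverges with $k$. The case $t=2$ includes 1-or-3-in-$k$ and 2-or-4-in-$k$, the families of the three examples of [3].

The gain over [3] lies in the range of constraints treated and in the proofs. The required $k$ is very large, and we do not improve the value $4.0$ found at $k=5$.

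The idea of ending a flow in a tractable class comes from [3]. That algorithms can reach atypical unfrozen solutions is known for other models [4–6]. Setting aside a flexible structure is the absorbing method [7,8], and treating atypical nodes separately follows [9]. We also use the depth-first search argument of [10] and Beck–Fiala rounding [11].

Sec. II defines the problems. Sec. III describes the target of the flow and the properties of the random graph that we need. Sec. IV constructs the target. Sec. V gives the algorithm, its analysis and the theorems, and Sec. VI concludes.

## II. Locked occupation problems

An occupation problem has $N$ binary variables, each *occupied* or *empty*, and a set $F$ of $M$ constraints on $k$ variables each. A constraint with $s$ occupied variables is satisfied when $A(s)=1$, and we call $s$ its *sum*. The problem is locked if $A(0)=A(k)=0$, no two consecutive sums are allowed, and all variables have degree at least two. When $r$ is the only allowed sum we speak of $r$-in-$k$. The case $r=1$ is exact cover.

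We use the ensemble of [1–3]. The variable degrees $\ell_i$ are drawn independently from

$$q(\ell)=\frac{c^\ell}{\ell!\,(e^c-1-c)},\qquad \ell\ge2,$$

conditioned on their total being a multiple of $k$. The factor graph is uniform among simple graphs with these degrees. The fraction of edges attached to variables of degree $d$ tends to

$$\lambda_d=\frac{c^{d-1}}{(d-1)!\,(e^c-1)} . \tag{1}$$

There are thus $(k\lambda_d/d+o(1))M$ such variables. For large $c$, $\overline\ell=c+o(1)$.

We assume $c\ge1$ and treat two cases together. Each comes with an even integer $h$.

* **Case (M).** Some $r$ is allowed, and $k\lambda_2\ge1+\varepsilon$ for a fixed $\varepsilon\in(0,1]$. We put $h=4$.
* **Case (L).** The sums $r,r+2,\dots,r+2t-2$ are allowed for a fixed $t\ge2$, and $k\lambda_{2t-1}\ge C_t$. Here $C_t=4tD_0$ and $D_0=20(100t)^{2t-1}$. We put $h=2t$.

Exchanging occupied and empty if necessary, we may assume $1\le r\le k/2$. Throughout, $k$ is large in terms of $\varepsilon$ or $t$, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\varepsilon$ or $t$. "With high probability" (w.h.p.) refers to $N\to\infty$ at fixed $k$ and $c$. Roundings to integers are omitted where they do not matter.

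Probabilities are computed in the configuration model, where the half-edges of the variables are paired uniformly with those of the constraints. Since $\sum_i\ell_i^2=O(N)$ at fixed $k,c$, the pairing is simple with probability bounded away from zero [12]. Properties that hold w.h.p. therefore carry over to our ensemble. The algorithm starts by ordering the half-edges of each node at random.

Both cases force $e^c\le k^2$, and $\sum_\ell q(\ell)2^\ell\le4e^c$ for $c\ge1$. The law of large numbers and $N\le kM/2$ give, w.h.p.,

$$\sum_i2^{\ell_i}\le4k^3M. \tag{2}$$

By convexity,

$$\text{any $v$ variables have total degree at most } v\log_2(4k^3M/v). \tag{3}$$

## III. Decimation flow

### A. Absorbers

An *absorber* consists of sets of constraints $Z\subset W$ and a set $U$ of variables whose constraints all lie in $W$. It must have the following property for every $Z'\subset Z$ of even size. Suppose the variables outside $U$ are fixed so as to contribute $r$ to each constraint of $Z'$, and $r-1$ to each constraint of $W\setminus Z'$. Then $U$ can be assigned, in polynomial time, so that all of $W$ is satisfied.

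The flow must thus bring every constraint to a prescribed sum, but it may overshoot by one on any even subset of $Z$.

### B. Reserved variables

Put

$$\Lambda=\ln k,\qquad R=\lfloor\Lambda^{8/5}\rfloor,\qquad D_1=\Lambda^2,\qquad D_2=\Lambda^{9/5},\qquad D_3=\Lambda^{17/10}.$$

Looking only at the degrees, we reserve the following disjoint classes of variables.

* For $j=1,2,3$, a class $H_j$ of $D_jM$ variables of degree $h+1$.
* In case (M), a class $\mathcal E=\mathcal E_1\cup\mathcal E_2$ of variables of degree two, with $|\mathcal E_1|=(1+\varepsilon/2)M/2$ and $|\mathcal E_2|=\varepsilon M/8$.
* In case (L), a class $\mathcal E$ of $D_0M$ variables of degree $2t-1$.

The hypotheses provide enough variables for $\mathcal E$. They also provide enough for the $H_j$. Indeed, if $c\le\Lambda/2$ then $k\lambda_{h+1}\ge\sqrt k/h!$. If $c>\Lambda/2$, use $\lambda_5=\lambda_2c^3/24$ in case (M), and $\lambda_{2t+1}=\lambda_{2t-1}c^2/(2t(2t-1))$ in case (L).

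The first constraint of a reserved variable is its *head*, and the others form its *tail*. The mean number of reserved variables in a constraint is $\overline D=O(\Lambda^2)$.

Suppose that we reveal the partners of reserved half-edges one at a time. Whatever has been revealed so far, the next one falls in a given $X\subset F$ with probability

$$\le(1+\eta)\frac{|X|}M,\qquad\text{and}\qquad\ge(1-\eta)\frac{|X|}M\ \text{ if }|X|\ge\frac M{\sqrt k}. \tag{4}$$

Here $\eta=O(\Lambda^2/\sqrt k)$, because at most $\overline DM$ half-edges have been used. Chernoff bounds then apply by stochastic domination. We write $x=|X|/M$ and $y=|Y|/M$.

### C. Three properties of the random graph

The first property says that reserved variables are available between any two large sets.

**Lemma 1.** *Consider $H_1$, $H_2$, or the class $\mathcal E$ of case (L). Let it have $DM$ variables, with tails of size $g$. W.h.p., for all $X,Y\subset F$ with $Dxy^g\ge20$, at least $Dxy^gM/2$ of them have head in $X$ and tail in $Y$.*

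*Proof.* The hypothesis implies $x,y\ge1/\sqrt k$. By (4), each variable qualifies with conditional probability at least $0.95\,xy^g$. The count falls short with probability at most $\exp(-0.1Dxy^gM)\le e^{-2M}$. There are only $4^M$ pairs $X,Y$. ∎

The second property says that small sets can be served without conflicts.

**Lemma 2.** *Fix $\alpha>0$ independent of $k$, and $j\in\{2,3\}$. W.h.p. the following holds for every $X$ with $x\le\Lambda^{-1/20}/D_j$ whose members are each the head of at most $2D_j$ variables of $H_j$. One can find in polynomial time an ordering $a_1,\dots,a_s$ of $X$ such that, for each $i$, all but $\alpha D_j$ of the variables of $H_j$ with head $a_i$ have a tail that avoids*

* *the constraints $a_1,\dots,a_i$, and*
* *the tails of all other variables of $H_j$ with head among $a_1,\dots,a_i$.*

*Proof.* Write $D=D_j$ and reveal all heads. For a given $X$, reveal the at most $2hDs$ tail half-edges of the variables with head in $X$. Call one a *repeat* if it falls in $X$ or in a constraint already hit. By (4), this has conditional probability at most $6hDx$.

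With $\kappa=24eh^2/\alpha$, the probability of $\alpha Ds/2$ or more repeats is at most $(\kappa Dx)^{\alpha Ds/2}$. There are at most $(e/x)^s$ sets of size $s$. Since $\kappa Dx\le1/2$ and $D$ is large, the product is at most

$$\left[e\kappa^2D^2x\,(\kappa Dx)^{\alpha D/2-2}\right]^s\le x^s .$$

The sum of $(s/M)^s$ over the relevant $s$ tends to zero.

The number of variables with a conflict is at most twice the number of repeats. So in every such $X$ some constraint is the head of fewer than $\alpha D$ of them. Put this constraint last, and order the others recursively. ∎

The third property says that very small sets are almost trees. For $S\subset F$, let $\partial S$ be the set of its variables, and put

$$\mathrm{ex}(S)=(k-1)|S|-|\partial S|.$$

Adding a constraint that has $j$ variables in $\partial S$ changes $\mathrm{ex}(S)$ by $j-1$.

**Lemma 3.** *W.h.p., every nonempty $S$ with $|S|\le k^{-30}M$ has $\mathrm{ex}(S)<|S|/11$. For each such $S$ one can assign $\partial S$, in polynomial time, so that all constraints of $S$ have sum $r$.*

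*Proof.* Let $|S|=s=uM$ and reveal the $ks$ half-edges of $S$. The number that fall on a variable already met is $\mathrm{ex}(S)+s$. By (3), each does so with conditional probability at most $p=2u\log_2(4k^2/u)$. The expected number of offending sets of size $s$ is therefore at most

$$(e/u)^s(ekp)^{12s/11}=\left[e\,u^{1/11}\big(2ek\log_2(4k^2/u)\big)^{12/11}\right]^s\le u^{s/44}.$$

Here we used $u^{1/22}k^{12/11}\le k^{-3/11}$ and $4k^2\le1/u$. The sum over $s$ tends to zero.

For the second claim, call a variable *shared* if it lies in at least two constraints of $S$. One of the following must exist:

1. a constraint with at most one shared variable;
2. a variable lying in exactly two constraints of $S$, each of which has exactly two shared variables.

Suppose neither exists. Consider the graph between $S$ and its $v$ shared variables, with $E$ edges. The sum of $1/\deg a+1/\deg i$ over its edges $(a,i)$ equals $s+v$. The edges of a variable of degree two contribute at most $11/12$ on average, and every other edge contributes at most $5/6$. Hence $s+v\le11E/12$. This gives $\mathrm{ex}(S)=E-v-s\ge s/11$, a contradiction.

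Remove the constraint in (1), or the two constraints in (2), and solve the rest recursively. Leave empty any shared variable that is still unassigned. In situation (2) this includes the common variable. Each removed constraint now has at most one occupied variable and at least $k-2\ge r$ unshared ones, so it can be completed. ∎

## IV. How to find an absorber

**Lemma 4.** *There is a constant $\zeta\in(0,1/4)$, depending only on $\varepsilon$ or $t$, with the following property w.h.p. The edges of $\mathcal E$ determine a set $W_0$ of at most $M/2$ constraints. For every $T\subset F$ with $|T|\le\zeta M/100$, one can construct in polynomial time an absorber with $W\subset W_0\setminus T$, $U\subset\mathcal E$ and $|Z|\ge4\zeta M$.*

### A. Flow towards a matching problem

We prove the lemma in case (M), regarding the variables of $\mathcal E$ as edges between constraints.

*A long path.* Run a depth-first search along $\mathcal E_1$. A query reveals the partner of one half-edge of the constraint on top of the stack. If the partner belongs to $\mathcal E_1$, we reveal its other end, and push that constraint if it is unvisited. A constraint with no unrevealed half-edge is popped. An empty stack is restarted at an unvisited constraint. The stack is always a path, and its evolution depends only on $\mathcal E_1$.

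Make $\sigma kM$ queries, with $\sigma=\varepsilon/100$. Each meets $\mathcal E_1$ with probability less than $1.6/k$, so w.h.p. at most $2\sigma M$ do. As long as this bound holds, at most $\sigma(1+2/k)M$ constraints have been popped and at most $4\sigma M$ visited. Each query then causes a push with probability at least

$$\frac{(1+\varepsilon/2-4\sigma)(1-4\sigma)}{k}\ge\frac{1+0.4\,\varepsilon}{k}.$$

W.h.p. there are at least $(1+\varepsilon/3)\sigma M$ pushes. The final stack thus contains a path of $\gamma M$ constraints, with $\gamma=\varepsilon^2/400$. We take this path as $W_0$.

*Segments.* Cut the path into $n=\gamma M/L$ *segments* of $L$ constraints, where $L$ is an odd constant. The constraints in odd positions of a segment are its *ports*. After any one port is removed, the rest of the segment is perfectly matched by path edges.

Let $\Gamma$ be the multigraph on the segments formed by those edges of $\mathcal E_2$ that join ports of different segments. Put

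$$p=\frac{L+1}{2M},\qquad K=2|\mathcal E_2|\,p^2n\ge\frac{\varepsilon\gamma L}{16},\qquad m=\frac n{100},$$

and choose $L$ so that $K\ge10^6$. W.h.p. $\Gamma$ has two properties.

(a) Disjoint sets $X,Y$ of at least $m$ segments each are joined by at least $K|X||Y|/(2n)$ edges.

(b) Every set of $s\le2m$ segments spans at most $Ks/20$ edges.

For (a), the count dominates a binomial variable of mean $0.95K|X||Y|/n$, by (4). It falls short with probability at most $e^{-10n}$, and there are at most $4^n$ pairs. For (b), the count is dominated by a binomial variable of mean $0.52Ks^2/n$. The union bound is

$$\sum_{s\le n/50}(en/s)^s(29s/n)^{Ks/20}=o(1).$$

*Pruning.* Call half of the segments *rigid* and the others *flexible*, and put $\zeta=\gamma/(10L)$. Delete the segments that meet $T$; there are at most $n/1000$ of them. Then repeatedly delete any segment with fewer than $K/5$ edges to the surviving rigid segments.

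This second stage deletes fewer than $m$ segments. Otherwise the first $m$ would send fewer than $Km/5$ edges to the at least $0.48n$ rigid segments surviving at that moment, contradicting (a). If the number of survivors is odd, delete one more flexible segment.

Let $W$ consist of the constraints of the surviving segments. Let $U$ consist of their path edges and the edges of $\Gamma$ between them. Let $Z$ consist of the first constraint of each surviving flexible segment. Then $|Z|\ge0.47n\ge4\zeta M$.

*Absorption.* Given an even $Z'\subset Z$, let $\Gamma'$ be the graph induced on the surviving segments that do not meet $Z'$. It has even order, at least $0.48n$ vertices, and minimum degree at least $K/5$.

Suppose $\Gamma'$ has no perfect matching. By Tutte's theorem [13], there is a set $S$ such that $\Gamma'-S$ has at least $|S|+2$ components. By (a), these components cannot be divided into two groups of at least $m$ vertices each.

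If all components have fewer than $m$ vertices, they therefore total fewer than $3m$. Then $|S|<3m$ too, and $\Gamma'$ has fewer than $6m$ vertices, which is false.

So the largest component has at least $m$ vertices, and the union $X$ of the others satisfies $|S|<|X|<m$. The set $X\cup S$ spans at least $K|X|/10>K|X\cup S|/20$ edges, which contradicts (b).

Edmonds' algorithm [14] now finds a perfect matching of $\Gamma'$, and we occupy its edges. In every segment exactly one port then has sum $r$, either through the matching or because it lies in $Z'$. Path edges bring the other constraints from $r-1$ to $r$. ∎

### B. Flow towards a linear problem

We prove the lemma in case (L). Put $\beta=1/(100t)$ and $\zeta=1/(20t)$, and let $W_0$ be the first $M/2$ constraints. By Lemma 1,

$$\text{every set of at least $\beta M$ constraints contains all the constraints of some variable of $\mathcal E$.} \tag{5}$$

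Choose a maximal family $U_0\subset\mathcal E$ of variables with pairwise disjoint constraints in $W_0\setminus T$. Let $W$ be the set that they cover. By (5), $|W|\ge0.49M$.

Identify each variable lying within $W$ with its incidence vector in $\mathrm{GF}(2)^W$. Starting from $U=U_0$, add such variables of $\mathcal E$ as long as possible, subject to two rules: the vectors remain linearly independent, and no constraint contains more than $2t$ variables of $U$.

Independence gives $|U|\le|W|$, and each variable has degree $2t-1$. Hence the set $Y$ of constraints containing fewer than $2t$ variables of $U$ has size at least $|W|/(2t)$. By maximality, every variable of $\mathcal E$ lying within $Y$ is in the span of $U$.

Let $Z$ be the set of $z\in Y$ whose unit vector is in this span. We claim that $|Y\setminus Z|<2\beta M$. A uniformly random linear form vanishing on $U$ equals $1$ at each point of $Y\setminus Z$ with probability $1/2$. If the claim failed, some such form would equal $1$ on at least $\beta M$ constraints of $Y$. By (5), these would contain a variable of $\mathcal E$. The form equals $1$ on this variable, since its degree is odd. But the variable lies in the span of $U$, a contradiction. Therefore $|Z|\ge0.22M/t\ge4\zeta M$.

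The vectors of $U_0$ add up to the all-one vector. For any $Z'\subset Z$, Gaussian elimination thus assigns $U$ so that its contribution is even on $Z'$ and odd on $W\setminus Z'$. The even contributions are at most $2t-2$, and the odd ones at most $2t-1$. Every resulting sum belongs to $\{r,r+2,\dots,r+2t-2\}$. ∎

## V. The algorithm and its performance

### A. The algorithm

`Input:` the factor graph, $r$, and $\varepsilon$ or $t$.

`Output:` a satisfying assignment, or failure if a step cannot be carried out.

1. Solve exactly a very small set of constraints that contains the exceptional ones.
2. Build an absorber away from this set.
3. Fix the non-reserved variables, leaving each constraint at most $R$ below its target.
4. Use $H_3$ to complete the constraints that are poorly connected to $Z$.
5. Use $H_1$ to make the total deficit a small fraction of $M$.
6. Use $H_1$ and $H_2$ to transfer the remaining deficit to $Z$.
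7. Solve the absorber, by matching or by Gaussian elimination.

We now specify these steps and show that they succeed w.h.p. Put $Q=F\setminus W_0$ and $\alpha=\zeta^h/4$.

### B. Analysis of the flow

**Step 1.** A constraint is *exceptional* if one of the following holds.

(i) It contains a variable of degree greater than $R/10$.

(ii) Its number of reserved variables differs from $\overline D$ by more than $R/10$.

(iii) It is the head of more than $2D_j$ variables of $H_j$, for $j=2$ or $3$.

(iv) It is the head of fewer than $2\alpha D_3$ variables of $H_3$ with tail in $Q$.

By (2) and $\ell\le2^{\ell/2}$ for $\ell\ge4$, at most $4k^32^{-R/20}M$ constraints satisfy (i). The counts in (ii) and (iii) are hypergeometric. These events have probabilities $e^{-\Omega(R^2/D_1)}$ and $e^{-\Omega(D_3)}$.

For (iv), reveal $\mathcal E$ first and then $H_3$. While the constraint carries at most $2\overline D$ reserved half-edges, each variable of $H_3$ counts for it with probability at least $0.9\cdot2^{-h}/M$. So the probability that (iv) holds and (ii) does not is $e^{-\Omega(D_3)}$.

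Switching two pairs changes the numbers of constraints of types (ii)–(iv) by $O(1)$, where for (iv) we keep $\mathcal E$ fixed. By Azuma's inequality for random pairings [15], these numbers are within $o(M)$ of their means. The number $b$ of exceptional constraints thus satisfies, w.h.p.,

$$b\le e^{-\Omega(\Lambda^{6/5})}M\le k^{-31}M .$$

Start with $B$ equal to the exceptional set. While some set of at most three constraints would increase $\mathrm{ex}(B)$, add it to $B$. Initially $\mathrm{ex}(B)\ge-b$. After $2b+1$ additions we would have $\mathrm{ex}(B)\ge b+1$ and $|B|\le7b+3$, contradicting Lemma 3. So the process stops with $|B|\le7b$.

Assign $\partial B$ by Lemma 3, and call these variables *frozen*. Let $T\supset B$ be the set of constraints containing a frozen variable. By (3), $|T|\le k^{-28}M$. We shall use the following fact:

$$\text{each $a\notin B$ has at most one variable lying in a constraint of $T\setminus\{a\}$.} \tag{6}$$

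Indeed, suppose there are two. Adding the corresponding constraints of $T$ to $B$ does not decrease $\mathrm{ex}(B)$, and then adding $a$ increases it. This contradicts the stopping rule. In particular, $a$ has at most one frozen variable.

**Step 2.** Apply Lemma 4 to $T$, and split $Z$ into halves $Z_1$ and $Z_2$. The *target* of a constraint is $r-1$ in $W$ and $r$ elsewhere. Its *deficit* $\delta(a)$ is its target minus its current sum, so $\delta=0$ on $B$.

Unfrozen variables start empty. To *use* a variable means to make it occupied. A variable with no constraint in $B$ is unfrozen.

**Step 3.** If $r\le R$, leave the unfrozen non-reserved variables empty. Then $r-1\le\delta\le r$ outside $B$, and $\delta=r$ on $Q\setminus T$.

If $r>R$, give each of these variables the fractional value $(r-2R/3)/(k-\overline D)\in[0,1]$. By (ii) and (6), a constraint outside $B$ contains $k-\overline D$ of them, up to an error of $R/10+1$. By (i), their degrees are at most $R/10$.

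The Beck–Fiala procedure [11] rounds any fractional assignment in polynomial time, changing each sum by at most the maximum variable degree. After rounding, $|\delta-2R/3|\le R/5+2$. Hence $R/3\le\delta\le R$ outside $B$.

In both situations $0\le\delta\le\min(r,R)$ everywhere, and $\delta\ge1$ on $Q\setminus T$.

**Step 4.** Call $a\notin B$ *poor* if it is the head of fewer than $2\alpha D_2=\zeta^hD_2/2$ variables of $H_2$ with tail in $Z_2$. Lemma 1, with $Y=Z_2$, shows that the set of poor constraints has

$$x<\frac{20}{\zeta^hD_2}\le\frac{\Lambda^{-1/20}}{D_3}.$$

Order this set by Lemma 2 with $j=3$. By (iv) and (6), each $a_i$ is the head of at least $\alpha D_3-1\ge R$ variables of $H_3$ that have tail in $Q\setminus T$ and no conflict in the sense of that lemma. Use as many of them as the current deficit of $a_i$.

No constraint is hit by two tails, or hit after it has been completed. Deficits therefore remain nonnegative, and every poor constraint ends with $\delta=0$. This step affects only $O(RM/D_2)$ constraints.

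**Step 5.** Put $\theta=\Lambda^{-1/(5h)}$ and $\rho=2\theta^2$. In Steps 5 and 6, each use of a variable lowers the deficit of its head. So at most $R|X|$ used variables of $H_1$ have head in $X$.

Suppose that $X$ and $Y$ avoid $B$, and that no unused variable of $H_1$ has head in $X$ and tail in $Y$. By Lemma 1, either $D_1y^h\le2R$ or $D_1xy^h<20$. In particular,

$$X=Y\ \Rightarrow\ x<\rho,\qquad\qquad y\ge\zeta\ \Rightarrow\ x<\frac{20}{\zeta^hD_1}. \tag{7}$$

We lower the deficits in rounds, starting from the level $\tau=\min(r,R)$ and continuing while $\tau>1/\theta$. Each round puts a few constraints aside. We maintain two conditions:

* $\delta\le\tau$ on all constraints not put aside;
* at least $M/2$ constraints have $\delta\ge\tau/3$.

If the initial level exceeds $1/\theta$, both hold at the start, the second with $0.9M$ constraints. In a round, put $\tau'=\lceil\theta\tau\rceil\le2\theta\tau\le\tau/3$ and make two passes.

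In the first pass, use variables of $H_1$ whose constraints all have $\delta>\tau'$, as long as possible. Let $P$ be the set of constraints, not put aside, that still have $\delta>\tau'$. By (7), $|P|<\rho M$. Every constraint that had $\delta\ge\tau/3$ still has $\delta\ge\tau'$.

In the second pass, use variables of $H_1$ whose head is in $P$ and has $\delta>\tau'$, and whose tail constraints have $\delta\ge1$, as long as possible. There are at most $\rho\tau M$ such uses. The number of constraints that fall from $\delta\ge\tau'$ to $\delta<\tau'/3$ is therefore at most

$$\frac{(h+1)\rho\tau M}{2\theta\tau/3}=3(h+1)\theta M .$$

Since $(2\theta)^{8h}R\le2^{8h}\le1/\theta$, there are at most $8h$ rounds. These losses thus never bring $0.9M$ down to $M/2$.

Apply (7) with $Y=\{a:\delta(a)\ge1\}$. Only $O(M/D_1)$ members of $P$ still have $\delta>\tau'$. Put them aside, and replace $\tau$ by $\tau'$.

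Once $\tau\le1/\theta$, use variables of $H_1$ whose constraints all have $\delta\ge1$, as long as possible. By (7), fewer than $\rho M$ constraints keep a positive deficit. Hence

$$\sum_a\delta(a)\le\frac{\rho M}\theta+O\!\left(\frac{RM}{D_1}\right)\le3\theta M. \tag{8}$$

**Step 6.** From now on, using a variable lowers only the deficit of its head. Its tail constraints are instead added to a set $Z'$, initially empty.

As long as possible, use variables of $H_1$ whose head has $\delta\ge1$ and whose tail lies in $Z_1\setminus Z'$. By (8), $|Z'|\le3h\theta M\le\zeta M$, so $|Z_1\setminus Z'|\ge\zeta M$ throughout. By (7), the set $X$ of constraints that still have a positive deficit satisfies

$$x<\frac{20}{\zeta^hD_1}\le\frac{\Lambda^{-1/20}}{D_2}.$$

This set contains no poor constraint and avoids $B$. Order it by Lemma 2 with $j=2$. Each $a_i$ is the head of at least $\alpha D_2\ge R$ variables of $H_2$ with tail in $Z_2$ and no conflict. Use $\delta(a_i)$ of them.

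**Step 7.** All deficits are now zero. The set $Z'\subset Z$ is a disjoint union of tails of size $h$, so its size is even. Every constraint outside $W$ has sum $r$. The variables outside $U$ contribute $r$ on $Z'$ and $r-1$ on $W\setminus Z'$. The absorber completes the assignment. Every step has taken polynomial time.

### C. Results

We have proved the following two statements.

**Theorem 1.** *For every $\varepsilon>0$ there is a $k_0$ with the following property. Let $k\ge k_0$, $1\le r\le k-1$ and $c\ge1$, and suppose that*

$$\frac{kc}{e^c-1}\ge1+\varepsilon .$$

*Then a randomized polynomial-time algorithm finds, w.h.p., an assignment in which every constraint has sum exactly $r$. In particular, it solves every LOP that allows at least one sum.*

**Theorem 2.** *For every $t\ge2$ there is a $k_0$ with the following property. Let $k\ge k_0$, and consider a LOP that allows $r,r+2,\dots,r+2t-2$ for some $r$. If $c\ge1$ and $k\lambda_{2t-1}\ge C_t$, then a randomized polynomial-time algorithm finds a solution w.h.p.*

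By (1), these ranges extend respectively to

$$\overline\ell=\ln k+\ln\ln k-\ln(1+\varepsilon)+o(1),\qquad\overline\ell=\ln k+(2t-2)\ln\ln k-O(1).$$

The condition of Theorem 1 is asymptotically optimal for absorbers made of variables of degree two. In an $r$-in-$k$ problem, such variables conserve the parity of the total sum on each component of the graph that they form. The set $Z$ must therefore lie in one component. There is no component of linear size when $(k-1)\lambda_2<1$ [16].

It remains to compare with $\ell_d$. This comparison uses the cavity definition of [2], on which the theorems do not depend. One broadcasts a solution on the tree and erases a small fraction of the boundary values. The phase is clustered if the erasures die out.

To first order, an erasure passes only through variables of degree two. It crosses a constraint only along a pair of variables that can be flipped together. Its growth factor is thus at most $(k-1)\lambda_2$, and for every LOP

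$$\ell_d\le\ln k+\ln\ln k+o(1). \tag{9}$$

Theorem 1 reaches this bound. If two allowed sums differ by two, Theorem 2 exceeds it by at least $\ln\ln k-O(1)$.

If no two allowed sums differ by two, a pair that can be flipped has one occupied and one empty variable. Consider the balanced problems of [2], where $A$ is symmetric and the messages are uniform. The sum $s$ then has weight $A(s)\binom ks$, with mean $k/2$, and the growth factor is

$$\lambda_2\,\frac{\langle s(k-s)\rangle}{\langle s\rangle}\le\frac{k\lambda_2}2 .$$

Equality holds for $k/2$-in-$k$. At $k=4$ this gives $e^c-1=2c$, which reproduces the value $\ell_d=2.513$ of [1]. For large $k$,

$$\ell_d\le\ln k+\ln\ln k-\ln2+o(1). \tag{10}$$

Theorem 1 thus solves these problems on the whole interval $1+\varepsilon\le k\lambda_2<2$, which lies in their clustered phase.

For the remaining unbalanced problems, such as exact cover, the comparison that we establish is (9). If the variables of degree two in a constraint are nearly independent at large $k$, each occupied with probability $p$, the growth factor is $k\lambda_2\sqrt{p(1-p)}$ and (10) holds again. We have not proved this independence.

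## VI. Conclusions

The strategy of ending a decimation flow in a tractable subspace is not restricted to problems with a hidden linear structure. At large arity, every LOP can be steered to a matching problem as soon as its variables of degree two percolate. The flow provably enters the clustered phase of every balanced LOP, including $k/2$-in-$k$, and of every LOP with two allowed sums at distance two. For all these problems, $\ell_d$ is not the algorithmic threshold.

Two questions remain. Our constants are very large, so it is open whether a flow towards matchings passes $\ell_d$ already for 2-in-4 or 2-in-5. It is also open whether any efficient algorithm solves $r$-in-$k$ once the variables of degree two no longer percolate.
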